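\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z_+}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\mathit{Trans}}
\newcommand{\sto}{\rightsquigarrow}

\begin{document}
\title{Weak mixing and IP-transitive points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a topological dynamical system is weakly mixing if and only if some point enters every nonempty open set along an IP set. This removes the invariant measure from a theorem of J.~Li, and shows that the counterexample proposed in his paper cannot exist. We also prove that in a weakly mixing E-system (resp.\@ M-system) \emph{every} transitive point enters every nonempty open set along a D-set (resp.\@ a central set). This fails for IP sets in general weakly mixing systems.

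The second result extends to all countable amenable groups. The first holds for a countably infinite group if and only if its FC-center has finite index. The same condition is necessary and sufficient for Furstenberg's theorem that weak mixing implies weak mixing of all orders. For finitely generated groups it means being virtually abelian.
\end{abstract}
\maketitle

\section{Introduction}
In what follows $\Gamma$ is either the semigroup $\Z$ of non-negative integers or a countably infinite group. We write it multiplicatively when both cases are meant. A \emph{system} $(X,\Gamma)$ is an action of $\Gamma$ by continuous maps on a nonempty compact metric space. When $\Gamma=\Z$ we write $(X,T)$ and speak of a \emph{topological dynamical system} (TDS). The word \emph{opene} abbreviates ``open and nonempty'', and $g^{-1}U$ is the preimage of $U$ under $g$. The \emph{entering} and \emph{hitting time sets} are
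\[N(x,U)=\{g\in\Gamma: gx\in U\},\qquad N(U,V)=\{g\in\Gamma: U\cap g^{-1}V\neq\emptyset\}.\]

The system is \emph{transitive} if $N(U,V)$ is infinite for all opene $U,V$. It is \emph{weakly mixing} if the diagonal action on $X^2$ is transitive, and \emph{weakly mixing of all orders} if this is so on every $X^n$. A transitive system is an \emph{E-system} if it carries an invariant probability measure of full support, and an \emph{M-system} if its minimal points are dense.

\subsection{Furstenberg families}
A \emph{family} is a collection $\F$ of infinite subsets of $\Gamma$ which is closed under taking supersets. Following Li \cite{L11}, a point $x$ is \emph{$\F$-transitive} if $N(x,U)\in\F$ for all opene $U$. These points form the set $\Tr_\F(X)$, and the system is \emph{$\F$-point transitive} if this set is nonempty. For the family of all infinite sets we get the set $\Tr(X)$ of \emph{transitive points}.

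A set is an \emph{IP set} if, for some injective sequence $(g_i)$ in $\Gamma$, it contains all products $g_{i_1}\cdots g_{i_r}$ with $i_1<\dots<i_r$. The families of IP sets, central sets and D-sets are denoted by $\F_{ip}$, $\F_{cen}$ and $\F_D$; the last two are recalled in Section 2. We also use the much larger family $\F_{sch}$ of infinite subsets of $\Z$ which contain at least one Schur triple $a,b,a+b$, where $a=b$ is allowed.

\subsection{Earlier work}
E-systems and M-systems were characterized through entering time sets in \cite{HPY07} and \cite{HY05}. Li \cite{L11} developed this into a method of classification, and proved the following for a TDS.
\begin{itemize}
\item It is a weakly mixing E-system (resp.\@ M-system) if and only if it is $\F_D$-point (resp.\@ $\F_{cen}$-point) transitive. In that case the corresponding transitive points form a residual set \cite[Theorems 3.7 and 3.9]{L11}.
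\item Weak mixing implies $\F_{ip}$-point transitivity, and the converse is true for E-systems \cite[Theorem 3.2]{L11}.
\end{itemize}
Proposition 3.4 of \cite{L11} asserts that the converse is false in general, and the entry for weak mixing in the table of results there is left open. Chen, Li and L\"u \cite{CLL15} later filled this entry with the family of sets whose difference set is thick. That family does not contain all IP sets, as $2\N$ shows.

Furstenberg \cite{F67} proved that a weakly mixing TDS is weakly mixing of all orders. The same is true for abelian groups \cite[Theorem 1.11]{G03}, but not for all groups \cite{P72}. Wang \cite{W14} showed that weak mixing of all orders is equivalent to mixing along a thick set. She asked for which non-abelian groups this follows from weak mixing, and discussed virtually abelian groups. Return times for weak mixing of all orders are studied for arbitrary countable groups in \cite{LY26}.

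\subsection{The results}
We improve the theorems of \cite{L11} quoted above in three directions.

First, the invariant measure is not needed: \emph{a TDS is weakly mixing if and only if it is $\F_{ip}$-point transitive}. One Schur triple in each entering time set is already enough (Theorem \ref{thm:ip}). So Proposition 3.4 of \cite{L11} is incorrect, and Remark \ref{rem:error} locates the error.

Second, the residual set can be identified. \emph{In a weakly mixing E-system every transitive point is $\F_D$-transitive, and in a weakly mixing M-system every transitive point is $\F_{cen}$-transitive.} This holds for $\Z$ and for all countably infinite amenable groups (Theorem \ref{thm:EM}). The analogous statement for IP sets is false (Proposition \ref{prop:sumfree}).

Third, we find the exact range of the first result. \emph{Weak mixing and $\F_{ip}$-point transitivity agree for all actions of a group $G$ if and only if the FC-center of $G$ has finite index. These are also exactly the groups for which Furstenberg's theorem holds} (Theorem \ref{thm:groups}). This answers Wang's question for countable groups.

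\begin{table}[!hbt]
\small
\begin{tabular}{|l|c|c|c|}
\hline
Property & Family & Points & Acting groups\\ \hline
Weak mixing & $\F_{ip}$ & residual set & exactly virtually FC\\ \hline
Weakly mixing E-system & $\F_D$ & all of $\Tr(X)$ & all amenable\\ \hline
Weakly mixing M-system & $\F_{cen}$ & all of $\Tr(X)$ & all amenable\\ \hline
\end{tabular}
\end{table}

The characterization of weakly mixing M-systems by $\F_{cen}$-point transitivity fails for some non-amenable groups and holds for others (Proposition \ref{prop:nonamenable}). We do not have an algebraic description of the groups for which it holds.

Section 2 collects the basic lemmas. Section 3 contains the first two results, and Section 4 treats group actions. The construction needed for Theorem \ref{thm:groups} is in the appendix.

\section{Preliminary}
By Baire's theorem, a system is transitive if and only if $\Tr(X)\ne\emptyset$, and then $\Tr(X)$ is a dense $G_\delta$ set. In a transitive system every $g\in\Gamma$ acts surjectively, so $g^{-1}U$ is opene whenever $U$ is.

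\begin{rem}\label{rem:nonempty}
For groups, transitivity is often defined by asking only that hitting time sets be nonempty. On $X^n$ with $n\geq2$ this makes no difference. Indeed, suppose they are all nonempty and $X$ is not a singleton. If $v\in X$ were isolated, then $(v,\dots,v)$ would have a dense orbit inside the diagonal. So $X^n$ has no isolated points, and a dense orbit visits each opene set infinitely often.
\end{rem}

Write $z\sto y$ if $N(z,O)\cap N(y,O)$ is infinite for every neighborhood $O$ of $y$. If $y$ is a transitive point of its own orbit closure, this just says that $(y,y)$ is in the orbit closure of $(z,y)$. If $y$ is minimal, it therefore says that $z$ and $y$ are proximal.

Call $y$ \emph{essentially recurrent} if it is a transitive point of a subsystem which is an E-system. For a TDS this means that $y$ returns to each of its neighborhoods with positive upper Banach density \cite{HPY07,BD08}. A set $F\subset\Gamma$ is
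\begin{itemize}
\item \emph{central} \cite{F81} if $F\supset N(z,O)$, where $y$ is minimal,
\item a \emph{D-set} \cite{BD08} if $F\supset N(z,O)\cap N(y,O)$, where $y$ is essentially recurrent,
\end{itemize}
for some system, some points $z\sto y$ of it and some open neighborhood $O$ of $y$.

The next two lemmas adapt the proof of \cite[Theorem 3.2]{L11}.

\begin{lem}\label{lem:ip}
If $z\sto y$ and $O$ is an open neighborhood of $y$, then $N(z,O)\cap N(y,O)$ is an IP set. In particular $\F_{cen}\cup\F_D\subset\F_{ip}$.
\end{lem}
\begin{proof}
Put $O_1=O$. Given the neighborhood $O_n$ of $y$, choose $g_n\in N(z,O_n)\cap N(y,O_n)$ different from $g_1,\dots,g_{n-1}$, and put $O_{n+1}=O_n\cap g_n^{-1}O_n$. By induction on $r$, a product $g_{i_1}\cdots g_{i_r}$ with increasing indices sends both $z$ and $y$ into $O_{i_1}\subset O$.
\end{proof}

\begin{lem}\label{lem:residual}
If $N(U,V)\cap N(V,V)$ is infinite for all opene $U,V\subset X$, then $\Tr_{\F_{ip}}(X)$ is residual. This applies to every weakly mixing system.
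\end{lem}
\begin{proof}
For $n\in\N$ and finite $F\subset\Gamma$, let $R_{n,F}$ be the open set of pairs $(x,y)$ such that $d(gx,y)<1/n$ and $d(gy,y)<1/n$ for some $g\notin F$. Let $U,V$ be opene with $\operatorname{diam}V<1/n$, and take $g\in N(U,V)\cap N(V,V)$ outside $F$. Then $(U\cap g^{-1}V)\times(V\cap g^{-1}V)$ is a nonempty subset of $R_{n,F}$. Hence $R_{n,F}$ is dense, and the relation $\sto$ is residual in $X^2$.

By the Kuratowski--Ulam theorem, the set $\{y:x\sto y\}$ is dense for a residual set of $x$. Each such $x$ is $\F_{ip}$-transitive by Lemma \ref{lem:ip}.
\end{proof}

Recall that $\Gamma$ is \emph{amenable} if each of its actions by continuous affine maps on a nonempty compact convex set has a fixed point. This includes $\Gamma=\Z$.

\begin{lem}\label{lem:converse}
Let $x\in X$ and let $U\subset X$ be open.
\begin{enumerate}
\item If $N(x,U)$ is central, then $\overline U$ contains a minimal point.
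\item If $N(x,U)$ is a D-set and $\Gamma$ is amenable, then $\mu(\overline U)>0$ for some invariant probability measure $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $N(x,U)\supset N(z,O)\cap N(y,O)$, with $z,y,O$ as in the definitions. Choose $g_n$ with $g_n(z,y)\to(y,y)$ and $g_nx\to x'$ for some $x'\in X$. If $gy\in O$, then $gg_n\in N(x,U)$ for large $n$, so $gx'\in\overline U$. Thus the orbit closure $J$ of $(x',y)$ satisfies
\[J\cap(X\times O)\subset\overline U\times O,\]
and it projects onto the orbit closure $Y$ of $y$.

In case (1), a minimal subset of $J$ still projects onto $Y$. It contains a point $(x'',y)$, and $x''$ is a minimal point in $\overline U$.

In case (2), let $\nu$ be an invariant measure with support $Y$. By amenability it lifts to an invariant measure on $J$. The first marginal of the lift gives $\overline U$ mass at least $\nu(O\cap Y)>0$.
\end{proof}

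\section{Weakly mixing systems}
The last step of the following proof is a variant of the criteria for weak mixing due to Petersen \cite{Pe70} and to Huang and Ye \cite{HY02}.

\begin{thm}\label{thm:ip}
For a TDS $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is weakly mixing.
\item $\Tr_{\F_{ip}}(X)$ is residual.
\item $(X,T)$ is $\F_{ip}$-point transitive.
\item $(X,T)$ is $\F_{sch}$-point transitive.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:residual} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

(4)$\Rightarrow$(1). Let $x$ be $\F_{sch}$-transitive, and let $U_1,V_1,U_2,V_2$ be opene. Since $x$ is a transitive point, there are $r_i<s_i$ with $T^{r_i}x\in U_i$ and $T^{s_i}x\in V_i$, and $t_i=s_i-r_i$ can be taken as large as we like. Choose an open neighborhood $W$ of $x$ with $T^{r_i}W\subset U_i$ and $T^{s_i}W\subset V_i$. Then
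\[t_i+N(W,W)\subset N(U_i,V_i)\qquad(i=1,2).\]

We may assume $t=t_1-t_2\geq0$. The set $T^{-t}W$ is opene, so $N(x,T^{-t}W)$ contains a triple $a,b,a+b$. From $x\in W$ and $T^{a+t}x\in W$ we get $a+t\in N(W,W)$. From $T^{b+t}x\in W$ and $T^{a+b+t}x\in W$ we get $a\in N(W,W)$. Therefore
\[t_1+a=t_2+(a+t)\in N(U_1,V_1)\cap N(U_2,V_2).\]
As $t_1$ is arbitrarily large, this intersection is infinite.
\end{proof}

\begin{rem}\label{rem:error}
The appendix of \cite{L11} builds a set $W\subset\Z$ which contains $0$ and $P-1$, where $P=P^{(1)}_1$ is an IP set. Claim 2 there says that distinct differences of elements of $W$ are more than $2$ apart. However, if $p,q,p+q\in P$, then both
\[q=(p+q-1)-(p-1)\quad\text{and}\quad q-1=(q-1)-0\]
are such differences. The other results of \cite{L11} do not depend on this example.
\end{rem}

\subsection{Weakly mixing E-systems and M-systems}
We now pass from one $\F_{ip}$-transitive point to all transitive points. The idea is to compare the measures of unions of translates of a set, indexed by the entering times of different points. It is modelled on an argument of McMahon \cite{M78}.

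\begin{thm}\label{thm:return}
Let $(X,\Gamma)$ be $\F_{ip}$-point transitive, let $x$ be any transitive point, and let $U\subset X$ be opene. Let $\Gamma$ act on a probability space $(Y,\nu)$ preserving $\nu$, and let $C\subset Y$ be measurable. Then $N(x,U)\cap N(y,C)$ is infinite for almost every $y\in\widehat C:=\bigcup_{g\in\Gamma}g^{-1}C$.
\end{thm}
\begin{proof}
We first recall that if $\nu(B)>0$, then every IP set contains some $g$ with $\nu(B\cap g^{-1}B)>0$. Indeed, let $(g_i)$ generate the IP set and let $M>1/\nu(B)$. Two of the sets $(g_i\cdots g_M)^{-1}B$, $1\le i\le M$, meet in positive measure. If their indices are $i<j$, take $g=g_i\cdots g_{j-1}$.

Fix an $\F_{ip}$-transitive point $x_0$, and put $A=\bigcup_{g\in N(x_0,U)}g^{-1}C$. We claim that $\nu(A)=\nu(\widehat C)$. Otherwise $B=h^{-1}C\setminus A$ has positive measure for some $h\in\Gamma$. The IP set $N(x_0,h^{-1}U)$ contains some $g$ with $\nu(B\cap g^{-1}B)>0$. But $hg\in N(x_0,U)$, so $g^{-1}B\subset(hg)^{-1}C\subset A$, which is disjoint from $B$. This proves the claim.

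Now let $F\subset\Gamma$ and $E\subset N(x_0,U)$ be finite. The point $x$ enters the neighborhood $\bigcap_{g\in E}g^{-1}U$ of $x_0$ infinitely often. Hence $Eh\subset N(x,U)\setminus F$ for some $h$, and
\[\nu\Big(\bigcup_{g\in N(x,U)\setminus F}g^{-1}C\Big)\geq
\nu\Big(h^{-1}\bigcup_{g\in E}g^{-1}C\Big)=\nu\Big(\bigcup_{g\in E}g^{-1}C\Big).\]
As $E$ increases to $N(x_0,U)$, the right side tends to $\nu(\widehat C)$. So the union on the left has full measure in $\widehat C$. Intersecting over the countably many $F$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:product}
Let $(X,\Gamma)$ be $\F_{ip}$-point transitive, and let $(Y,\Gamma)$ be a system with an invariant probability measure $\nu$ of full support.
\begin{enumerate}
\item If $\nu$ is ergodic, then for every $x\in\Tr(X)$ we have $(x,y)\in\Tr(X\times Y)$ for $\nu$-almost every $y$.
\item If $Y$ is transitive, so is $X\times Y$.
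\item If $X$ is an E-system, then it is weakly mixing of all orders.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply Theorem \ref{thm:return} with $U$ and $C$ running through countable bases. Ergodicity gives $\nu(\widehat C)=1$.

(2) Let $U,U'\subset X$ and $V,V'\subset Y$ be opene, and take a transitive point $x\in U$. The set $V\cap\bigcup_gg^{-1}V'$ is opene, so it has positive measure. Hence it contains a point $y$ for which $N(x,U')\cap N(y,V')$ is infinite. This set lies in $N(U\times V,U'\times V')$.

(3) Apply (2) to $Y=X^n$ with a product measure, and use induction on $n$.
\end{proof}

The next statement is local. It does not require $X$ itself to be an E-system or an M-system.

\begin{prop}\label{prop:local}
Let $(X,\Gamma)$ be $\F_{ip}$-point transitive, let $x\in\Tr(X)$, and let $U\subset X$ be open.
\begin{enumerate}
\item If $U$ has positive measure for some invariant probability measure, then $N(x,U)$ is a D-set.
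\item If $U$ meets a minimal subsystem which carries an invariant probability measure, then $N(x,U)$ is central.
\end{enumerate}
\end{prop}
\begin{proof}
By ergodic decomposition there is an ergodic measure $\nu$ with $\nu(U)>0$. In case (2) we take it on the given minimal subsystem. Let $Y$ be the support of $\nu$. By Corollary \ref{cor:product}(1), there is $y\in U\cap Y$ with $(x,y)\in\Tr(X\times Y)$. Then $y$ is essentially recurrent, and in case (2) it is minimal. Since $(y,y)\in X\times Y$, we have $x\sto y$. Now use the definitions with $z=x$ and $O=U$.
\end{proof}

\begin{thm}\label{thm:EM}
Let $\Gamma$ be $\Z$ or a countably infinite amenable group. For a system $(X,\Gamma)$ the following are equivalent:
\begin{enumerate}
\item $X$ is a weakly mixing E-system.
\item $\Tr_{\F_D}(X)=\Tr(X)\neq\emptyset$.
\item $X$ is $\F_D$-point transitive.
\end{enumerate}
The same equivalences hold with ``M-system'' in place of ``E-system'' and $\F_{cen}$ in place of $\F_D$.
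\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). The system is $\F_{ip}$-point transitive by Lemma \ref{lem:residual}, and every minimal subsystem has an invariant measure by amenability. So Proposition \ref{prop:local} applies to every opene $U$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). By Lemma \ref{lem:ip} the system is $\F_{ip}$-point transitive. Every opene set contains the closure of another one. So in the central case Lemma \ref{lem:converse} shows that $X$ is an M-system. In both cases it follows that each opene set has positive mass for some invariant measure. A countable convex combination of these measures has full support. Thus $X$ is an E-system, and it is weakly mixing by Corollary \ref{cor:product}(3).
\end{proof}

In Theorem \ref{thm:ip}, by contrast, one cannot take all transitive points. For $P\subset\N$, let $\Sigma_P\subset\{0,1\}^{\Z}$ be the \emph{spacing shift} of sequences in which the distance between any two $1$'s lies in $P$. It is weakly mixing if $P$ is \emph{thick}, that is, contains arbitrarily long intervals \cite{LZ73}.

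\begin{prop}\label{prop:sumfree}
There is a weakly mixing TDS with a transitive point which is not $\F_{sch}$-transitive.
\end{prop}
\begin{proof}
We build disjoint sets $A_n,P_n\subset[1,L_n]$ such that all positive differences of $A_n$ lie in $P_n$. Start with $A_0=P_0=\emptyset$ and $L_0=1$. List all pairs $(F,l)$ with $l\in\N$ and $F\subset[0,l]$, each infinitely often.

At step $n$ take the $n$-th pair, and replace $F$ by $\emptyset$ if some positive difference of $F$ is outside $P_n$. Choose $m>2L_n+l$, and put $L_{n+1}=2m+n$,
\begin{align*}
A_{n+1}&=A_n\cup(m+F),\\
P_{n+1}&=P_n\cup\{m+f-a: f\in F,\ a\in A_n\}\cup[2m,2m+n].
\end{align*}
By the choice of $m$, these sets could meet only through an equality $m+f-a=m+f'$ with $f,f'\in F$ and $a\in A_n$. This would give $a=f-f'\in P_n$, which is impossible.

Let $A=\bigcup A_n$ and $P=\bigcup P_n$. Then $P$ is thick and $x=\mathbf 1_A\in\Sigma_P$. Every word of $\Sigma_P$ occurs in $x$ infinitely often, so $x$ is a transitive point. Its entering time set into the cylinder $[1]$ is $A$. If $a,b,a+b\in A$, then $a=(a+b)-b\in A\cap P=\emptyset$. So $A\notin\F_{sch}$.
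\end{proof}

\section{Actions of groups}
Let $G$ be a countably infinite group with identity $e$, and let $C(a)$ be the centralizer of $a\in G$. The \emph{FC-center} of $G$ is the normal subgroup
\[\Phi=\{a\in G:[G:C(a)]<\infty\}.\]
The group is \emph{virtually FC} if $\Phi$ has finite index. We will use the identity $N(bU,aV)=aN(U,V)b^{-1}$.

\begin{thm}\label{thm:groups}
For a countably infinite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is virtually FC.
\item A $G$-system is weakly mixing if and only if it is $\F_{ip}$-point transitive.
\item Every weakly mixing $G$-system is weakly mixing of all orders.
\item For some $k\geq2$, transitivity of $X^k$ implies transitivity of $X^{k+1}$ for every $G$-system $X$.
\end{enumerate}
\end{thm}

The theorem follows from the next two propositions.

\begin{prop}\label{prop:positive}
If $G$ is virtually FC, then every $\F_{ip}$-point transitive $G$-system is weakly mixing of all orders.
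\end{prop}
\begin{proof}
{\bf Claim.} If $H\le G$ has finite index and $U,V$ are opene, then $H\cap N(U,V)\cap N(V,V)\neq\emptyset$.

Let $x_0$ be $\F_{ip}$-transitive and choose $h$ with $x=hx_0\in U$. Then $N(x,V)=hN(x_0,h^{-1}V)h^{-1}$ is an IP set, say generated by $(g_i)$. Three of the products $\pi_n=g_1\cdots g_n$, with indices $i<j<l$, lie in one left coset of $H$. Put $a=\pi_i^{-1}\pi_j$ and $b=\pi_j^{-1}\pi_l$. Then $a,b,ab\in H\cap N(x,V)$. Since $x\in U$, we have $a\in N(U,V)$. Since $bx\in V$ and $a(bx)\in V$, we have $a\in N(V,V)$. The Claim follows.

By Remark \ref{rem:nonempty} it now suffices to prove, by induction on $n$, that
\begin{equation}\label{eq:n}
H\cap\bigcap_{i=1}^nN(U_i,V_i)\neq\emptyset
\end{equation}
for all opene $U_i,V_i$ and all subgroups $H\le\Phi$ of finite index. The case $n=1$ is part of the Claim.

Let $n=2$. Applying the case $n=1$ four times and shrinking each time, we find an opene $W$ and $a_i,b_i\in H$ with $b_iW\subset U_i$ and $a_iW\subset V_i$. Thus $a_iN(W,W)b_i^{-1}\subset N(U_i,V_i)$. Put $a=a_2^{-1}a_1$ and $b=b_1^{-1}b_2$. Since $a\in\Phi$, the Claim gives
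\[d\in H\cap C(a)\cap N(abW,W)\cap N(W,W).\]
Both $d$ and $adb=dab$ lie in $N(W,W)$. So the element $a_1db_1^{-1}=a_2(adb)b_2^{-1}$ lies in the set \eqref{eq:n}.

Finally, assume \eqref{eq:n} for some $n\geq2$ and consider $n+1$ pairs. Choose $g\in\Phi\cap N(U_n,U_{n+1})\cap N(V_n,V_{n+1})$, and put $U=U_n\cap g^{-1}U_{n+1}$ and $V=V_n\cap g^{-1}V_{n+1}$. These sets are opene, and
\[C(g)\cap N(U,V)\subset N(U_n,V_n)\cap N(U_{n+1},V_{n+1}).\]
Apply \eqref{eq:n} to the subgroup $H\cap C(g)$, with $(U,V)$ in place of the last two pairs.
\end{proof}

\begin{prop}\label{prop:negative}
If $G$ is not virtually FC, then for every $k\geq1$ there is an $\F_{ip}$-point transitive subshift $X\subset\{0,1\}^G$ such that $X^k$ is transitive and $X^{k+1}$ is not.
\end{prop}

The proof is in Appendix A.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Lemma \ref{lem:residual} and Proposition \ref{prop:positive} show that (1) implies (2) and (3). Condition (3) implies (4). If (1) fails, then Proposition \ref{prop:negative} with $k=1$ contradicts (2), and with $k\geq2$ it contradicts (4).
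\end{proof}

\begin{cor}
An infinite finitely generated group satisfies the conditions of Theorem \ref{thm:groups} if and only if it is virtually abelian. In particular, they all fail for the discrete Heisenberg group.
\end{cor}
\begin{proof}
An abelian subgroup of finite index lies in $\Phi$. Conversely, if $\Phi$ has finite index, then it is finitely generated. The centralizers in $\Phi$ of its generators intersect in the center of $\Phi$, which therefore has finite index.
\end{proof}

\subsection{Non-amenable groups}
One might expect that amenability is exactly what is needed to characterize weakly mixing M-systems by central sets. It cannot be omitted, but it is not necessary. Part (2) below was suggested by Monod's use of wreath products in \cite{Mo22}.

\begin{prop}\label{prop:nonamenable}
\begin{enumerate}
\item The group $SL_2(\mathbb Z)$ has a minimal action which is not weakly mixing, although every point is $\F_{cen}$-transitive.
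\item There is a countable non-amenable group whose $\F_{cen}$-point transitive systems are exactly its weakly mixing M-systems.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X$ be the circle of rays from the origin in $\mathbb R^2$. Under iteration of $(a,b)\mapsto(a+b,b)$, every ray in the open upper half-plane tends to the ray through $(1,0)$. The group contains $-I$ and is transitive on rational rays, so the action is minimal. Two rays which are not opposite lie in an open half-plane with rational boundary, and the group is transitive on such half-planes. So these rays are proximal, and every point is $\F_{cen}$-transitive. On the other hand, the positively and the negatively oriented pairs of rays form disjoint invariant opene subsets of $X^2$.

(2) Let $\Lambda=SL_3(\mathbb Z)$, which is perfect and non-amenable. Let $K$ be the group of finitely supported even permutations of $\N$. It is amenable, and all its finite-dimensional unitary representations are trivial. Hence its ergodic probability preserving actions are weakly mixing, and finite products of them are ergodic (see \cite[Chapter 3]{G03}).

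Put $G=(\bigoplus_{j\in K}\Lambda_j)\rtimes K$, where $K$ permutes the copies $\Lambda_j$ of $\Lambda$ by translation. Modulo the normal closure of $K$, these commuting copies all have the same image. That image is abelian, hence trivial. So the normal closure of $K$ is $G$.

By Lemma \ref{lem:converse}(1), an $\F_{cen}$-point transitive system is an M-system. It therefore suffices to show that every M-system $(X,G)$ is weakly mixing and $\F_{cen}$-point transitive.

\emph{Step 1: each opene set has positive mass for some ergodic $K$-invariant measure.} Let $Y$ be a minimal subsystem meeting the set, and let $m$ be a probability measure on $\Lambda$ of full support. The maps $P_j\nu=\sum_\lambda m(\lambda)\lambda_j\nu$ on the probability measures on $Y$ are continuous and affine, and they commute. By the Markov--Kakutani theorem their common fixed points form a nonempty compact convex set. This set is $K$-invariant, so it contains a $K$-invariant measure $\nu$. The support of $\nu$ is invariant under $K$ and every $\Lambda_j$, so it equals $Y$. Now take a suitable ergodic component of $\nu$.

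\emph{Step 2: $X$ is weakly mixing of all orders.} Let $O\subset X^n$ be opene and invariant. Let $\prod U_i\subset O$ be an opene box, and let $k_1,\dots,k_n\in K$. By Step 1, the boxes $\prod U_i$ and $\prod k_iU_i$ have positive mass for one ergodic $K$-invariant product measure. So $\prod k_iU_i$ meets $O$. As the box is arbitrary, $\overline O$ is invariant under $K^n$. It is also invariant under the diagonal copy of $G$. These two subgroups generate $G^n$, because the normal closure of $K$ is $G$. Since $X$ is transitive, $\overline O=X^n$. Now apply Remark \ref{rem:nonempty}.

\emph{Step 3: $X$ is $\F_{cen}$-point transitive.} Let $y$ be a minimal point and $V$ an open neighborhood of it. Then $G=F\cdot N(y,V)$ for some finite $F$. Given an opene $U$, Step 2 provides $h\in\bigcap_{f\in F}N(U,fV)$. Write $h=fg$ with $f\in F$ and $gy\in V$; then $g\in N(U,V)$. Thus $\bigcup_{g\in N(y,V)}g^{-1}V$ is open and dense. Letting $V$ shrink, we see that the points proximal to $y$ form a residual set. Intersecting over a countable dense set of minimal points $y$ gives a residual set of $\F_{cen}$-transitive points.
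\end{proof}

\appendix
\section{The construction}
We prove Proposition \ref{prop:negative} with a spacing shift over $G$. Its set of allowed spacings is enlarged step by step, using group elements which create no unwanted coincidences. Such elements are relatives of the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV19}.

Assume that $[G:\Phi]=\infty$. Call a subset of $G$ \emph{small} if it is covered by finitely many cosets of subgroups of infinite index. Finite sets, translates of small sets and finite unions of small sets are small. By Neumann's lemma \cite{N54}, $G$ itself is not small. If $c\notin\Phi$, then for any $c'$ the set $\{g:g^{-1}cg=c'\}$ is small, since it is empty or a coset of $C(c)$.

\begin{lem}\label{lem:cover}
The group $G$ is not the union of a small set $S$ and finitely many sets $Q_i=\{g:gu_ig=v_i\}$, $1\le i\le m$, with $u_i,v_i\in G$.
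\end{lem}
\begin{proof}
If $g,tg\in Q_i$, then $tgu_itg=gu_ig$, and so $(gu_i)^{-1}t(gu_i)=t^{-1}$. Hence $Q_i\cap t^{-1}Q_i$ is small whenever $t\notin\Phi$.

Suppose $G=S\cup\bigcup Q_i$, and choose $t_0,\dots,t_m$ in distinct cosets of $\Phi$. For each $g\in G$, either some $t_rg$ lies in $S$, or two elements $t_rg$, $t_sg$ with $r\neq s$ lie in the same $Q_i$. In the second case $t_rg\in Q_i\cap t^{-1}Q_i$, where $t=t_st_r^{-1}\notin\Phi$. Thus $G$ is small, a contradiction.
\end{proof}

Fix $k\geq1$ and elements $a_0,\dots,a_k$ in distinct cosets of $\Phi$. Call a set $P=P^{-1}\subset G$ containing $e$ \emph{good} if
\begin{enumerate}
\item[(a)] $a_la_j^{-1}\notin\Phi P$ whenever $j\neq l$;
\item[(b)] $e$ is the only $d\in G$ such that $a_jda_j^{-1}\in P$ for all $0\le j\le k$.
\end{enumerate}
The set $\{e\}$ is good, and so is any increasing union of good sets.

\begin{lem}\label{lem:extend}
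Let $P$ be finite and good. Let $E,F_1,\dots,F_k\subset G$ be finite, with $F_iF_i^{-1}\subset P$ for all $i$. Put $B_g=\bigcup_{i=1}^kF_igE$. Then $P_g=P\cup B_g\cup B_g^{-1}$ is good for infinitely many $g\in G$.
\end{lem}
\begin{proof}
We show that the $g$ for which $P_g$ is not good are covered by a small set and finitely many sets of the form $\{g:gug=v\}$. As finite sets are small, Lemma \ref{lem:cover} then gives the result.

Suppose (a) fails for $P_g$. Interchanging $j$ and $l$ if necessary, we get $a_la_j^{-1}\in\Phi B_g$. This confines $g$ to finitely many cosets of $\Phi$.

Suppose (b) fails. Then there is $d\neq e$ with $d_j=a_jda_j^{-1}\in P_g$ for all $j$. Since $P$ is good, not all $d_j$ lie in $P$. There are three cases.

\emph{Case 1: some $d_j$ lies in $P$.} Then $d$ belongs to a finite set independent of $g$. Some $d_l$ lies in $B_g\cup B_g^{-1}$, so $g$ also belongs to a fixed finite set.

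\emph{Case 2: $d_j\in B_g$ and $d_l\in B_g^{-1}$ for some $j,l$.} Write $d_j=fgw$ and $d_l^{-1}=f'gw'$, with $f,f'\in\bigcup F_i$ and $w,w'\in E$. The identity $dd^{-1}=e$ becomes
\[g\,(wa_ja_l^{-1}f')\,g=f^{-1}a_ja_l^{-1}w'^{-1}.\]
There are only finitely many such equations.

\emph{Case 3: all $d_j$ lie in $B_g$, or all lie in $B_g^{-1}$.} Replacing $d$ by $d^{-1}$ if necessary, assume the former. There are $k+1$ elements $d_j$ and only $k$ sets $F_igE$. So for some $j\neq l$ and some $i$ we have $d_j=fgw$ and $d_l=f'gw'$, with $f,f'\in F_i$ and $w,w'\in E$. Put $a=a_la_j^{-1}$. Since $d_l=ad_ja^{-1}$,
\[g^{-1}cg=w'aw^{-1},\qquad\text{where } c=f'^{-1}af.\]
If $c\in\Phi$, then $a\in f'\Phi f^{-1}=\Phi f'f^{-1}\subset\Phi P$, contrary to (a). So $c\notin\Phi$, and the finitely many equations of this kind confine $g$ to a small set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:negative}]
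List all tuples $(F_1,\dots,F_k,L)$, where $L\subset G$ is finite and $F_i\subset L$, each infinitely often. Let $P_0=\{e\}$. At step $n$ consider the $n$-th tuple. If $F_iF_i^{-1}\subset P_n$ for all $i$, apply Lemma \ref{lem:extend} to $P_n$ with $E=L^{-1}$. Choose $g$ outside $L^{-1}L$ and different from all earlier choices, and let $P_{n+1}$ be the resulting good set. Otherwise put $P_{n+1}=P_n$.

The union $P=\bigcup P_n$ is good. Moreover, if $L$ is finite, $F_i\subset L$ and $F_iF_i^{-1}\subset P$ for all $i$, then there are infinitely many $g$ with
\begin{equation}\label{eq:glue}
g\notin L^{-1}L\quad\text{and}\quad F_igL^{-1}\subset P\quad(1\le i\le k).
\end{equation}

Identify $\{0,1\}^G$ with the set of subsets of $G$, on which $G$ acts by $g\cdot A=Ag^{-1}$. The set
\[X=\{A\subset G:AA^{-1}\subset P\}\]
is closed and invariant.

Let $U_1,V_1,\dots,U_k,V_k$ be opene in $X$. After shrinking them, we may assume that each has the form $[F]=\{A\in X:A\cap L=F\}$, with one finite set $L$ and various $F\subset L$ satisfying $FF^{-1}\subset P$. Write $V_i=[F_i]$, and take $g$ as in \eqref{eq:glue}.

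For any nonempty cylinder $[F]$ of this form, the set $A=F\cup F_ig$ belongs to $X$, because $F_igF^{-1}\subset P=P^{-1}$. Since $L\cap Lg=\emptyset$, we have $A\in[F]$ and $g\cdot A\in[F_i]$. Hence
\[g\in\bigcap_{i=1}^k\big(N(U_i,V_i)\cap N(V_i,V_i)\big)\]
for infinitely many $g$. So $X^k$ is transitive, and $X$ is $\F_{ip}$-point transitive by Lemma \ref{lem:residual}.

Finally, let $W=\{A\in X:e\in A\}$. It is opene, and $N(W,W)\subset P$. For the opene set $O=\prod_{j=0}^ka_j^{-1}W\subset X^{k+1}$, condition (b) gives
\[N(O,O)\subset\bigcap_{j=0}^ka_j^{-1}Pa_j=\{e\}.\]
Thus $X^{k+1}$ is not transitive.
\end{proof}

\end{document}
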